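\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\ks}{\mathsf{ks}}
\newcommand{\md}{\mathsf{md}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lims}{\varlimsup}
\newcommand{\limi}{\varliminf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
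\newtheorem{defi}[theo]{Definition}

\title[The range of validity of BBM formulas for mappings]{The exact range of validity\\
of Bourgain--Brezis--Mironescu formulas\\ for mappings between singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
For a doubling space with a Poincar\'e inequality and a family of radially non-increasing mollifiers, we give necessary and sufficient conditions for the Bourgain--Brezis--Mironescu functionals of all metric-valued Sobolev maps to converge, and we compute the limit. For the Korevaar--Schoen kernel, convergence almost everywhere is equivalent to rectifiability of the source. For Lipschitz maps this equivalence needs no Poincar\'e inequality. Convergence in $\Leb^1$, on the other hand, can hold on a purely unrectifiable space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

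\subsection{Overview}
J.~Bourgain, H.~Brezis, and P.~Mironescu showed in \cite{BBM} that the $p$-energy of a Sobolev function on a smooth Euclidean domain is, up to an explicit factor, a limit of double integrals of difference quotients against concentrating kernels. On a doubling metric measure space with a Poincar\'e inequality, the lower and upper limits of such integrals are still comparable with the energy. See S.~Di Marino and M.~Squassina \cite{DS} and P.~Lahti, A.~Pinamonti, and X.~Zhou \cite{LPZ} for functions, and R.~D.~Oleinik \cite{O23,O25} for maps into metric spaces.

The existence of the limit is more delicate. For functions, it was proved by W.~G\'orny \cite{G} and by B.-X.~Han and A.~Pinamonti \cite{HP} under assumptions on the tangent cones. For arbitrary targets, N.~Gigli and A.~Tyulenev \cite{GT} extended the energy density of N.~Korevaar and R.~Schoen \cite{KS} to strongly rectifiable sources. On the same spaces, Oleinik \cite[Theorem 1.2]{O23} then obtained convergence almost everywhere and in $\Leb^1$ for all $p\in[1,+\infty)$ and a wide class of mollifiers. Strong rectifiability asks for $(1+\varepsilon)$-biLipschitz Euclidean charts, so it excludes even a non-Euclidean normed plane. In this paper we replace it by a condition that is necessary and sufficient.

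\subsection{Results}
Throughout, $p\in[1,+\infty)$, and $(\X,\dd,\m)$ is a separable, locally complete metric measure space without isolated points. We use the local (``internal'') doubling and Poincar\'e conditions of \cite{O23}. All definitions are given in Section~\ref{s:prel}. For a map $f$ from $\X$ to a metric space $\Y$, an open set $\Omega\Subset\X$, and kernels $(\rho_\delta)_{\delta\in(0,1)}$, put $\dd_f(x,y)\coloneqq\dd_\Y(f(x),f(y))$ and
\[
\I_\delta[f](x)\coloneqq\int_\Omega\dd_f(x,y)^p\rho_\delta(x,y)\D\m(y),\qquad
\ks[f](x,r)\coloneqq\fint_{B(x,r)}\frac{\dd_f(x,y)^p}{r^p}\D\m(y).
\]
We call a Borel set \emph{rectifiable} if almost all of it is covered by countably many Borel sets $U$ that admit biLipschitz embeddings $\varphi\colon U\to\R^n$ with $\varphi_\#(\m|_U)\ll\mathcal L^n$. The dimension $n\geq1$ and the biLipschitz constant may depend on $U$. Let $\X_{\rm rect}$ be the largest rectifiable subset of $\X$, which is defined up to a null set.

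Our first result identifies the set on which Korevaar--Schoen densities exist.

\begin{theo}\label{t:1}
Suppose $\X$ is internally doubling.
\begin{itemize}
\item[\rm i)] For every Lipschitz map $f$ from $\X$ to a metric space, $\lim_{r\searrow0}\ks[f](x,r)$ exists for a.e. $x\in\X_{\rm rect}$.
\item[\rm ii)] For every $\varepsilon>0$ there is a metric $\dd'$ with $\dd\leq\dd'\leq(1+\varepsilon)\dd$ such that, for the identity map $(\X,\dd)\to(\X,\dd')$, this limit fails to exist at a.e. $x\in\X\setminus\X_{\rm rect}$.
\end{itemize}
\end{theo}

\noindent The closest earlier statement is due to I.~Caama\~no, E.~Durand-Cartagena, J.~\'A.~Jaramillo, \'A.~Prieto, and E.~Soultanis \cite{CDJPS}: a space is rectifiable if all Lipschitz maps on it are metrically differentiable with respect to given charts. In Theorem~\ref{t:1} no charts are given, and only the convergence of an average is tested. For other characterizations of rectifiability through Lipschitz maps, see \cite{B20,LS}.

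Now suppose that $\X$ also supports a Poincar\'e inequality. By J.~Cheeger's theorem \cite{C}, almost every $x$ lies in a chart $\varphi$ of some dimension $n=n(x)$, and $\R^n$ carries a canonical norm $\|\cdot\|_x$. Let
\begin{equation}\label{e:ell}
\ell(x,y)\coloneqq\min\big\{\dd(x,y),\|\varphi(y)-\varphi(x)\|_x\big\}.
\end{equation}
We define the \emph{mass} and the \emph{defect} of the mollifiers by
\[
\kappa_\delta(x)\coloneqq\int_{B(x,1)}\dd(x,y)^p\rho_\delta(x,y)\D\m(y),\qquad
\Delta_\delta(x)\coloneqq\int_{B(x,1)}(\dd^p-\ell^p)(x,y)\,\rho_\delta(x,y)\D\m(y).
\]
Convergence of $\kappa_\delta$ is the usual normalization of mollifiers. The defect measures the part of the distance that the charts do not see at the scales where $\rho_\delta$ is concentrated. Finally, a Sobolev map $f$ determines seminorms $\md_x[f]$ on $\R^{n(x)}$, and we put
\[
\mathsf e[f](x)\coloneqq\fint_{\{\|v\|_x<1\}}\md_x[f](v)^p\D\mathcal L^{n(x)}(v),\qquad
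\mathsf a[f]\coloneqq\frac{n+p}{n}\,\mathsf e[f].
\]
Below, ``for all maps'' means for every metric space $\Y$ and every $f\in\mathrm W^{1,p}(\X,\Y)$.

\begin{theo}\label{t:2}
Suppose $\X$ is internally doubling and supports an internal $p$-Poincar\'e inequality. Let $(\rho_\delta)$ be a family of $p$-mollifiers, and let $\Omega\Subset\X$ be open. The following holds on $\Omega$ as $\delta\searrow0$.
\begin{itemize}
\item[\rm i)] The numbers $\int_\Omega\I_\delta[f]\D\m$ converge for all maps if and only if $\Delta_\delta\to0$ locally in measure and $\kappa_\delta$ has a weak$^*$ limit $\kappa$ in $\Leb^\infty(\Omega)$.
\item[\rm ii)] The functions $\I_\delta[f]$ converge in $\Leb^1(\Omega)$ for all maps if and only if $\Delta_\delta\to0$ and $\kappa_\delta$ has a limit $\kappa$, both locally in measure.
\item[\rm iii)] The functions $\I_\delta[f]$ converge a.e. for all maps if $\Delta_\delta\to0$ and $\kappa_\delta$ has a limit $\kappa$, both a.e. The converse holds whenever $\rho_\delta(x,y)$ is Borel in $(\delta,x,y)$.
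\end{itemize}
The limit is $\int_\Omega\kappa\,\mathsf a[f]\D\m$ in \textup{i)}, and it is $\kappa\,\mathsf a[f]\in\Leb^1(\Omega)$ in \textup{ii)} and \textup{iii)}.
\end{theo}

\noindent It follows that \cite[Theorem 1.2]{O23} holds with ``rectifiable'' in place of ``strongly rectifiable'', and that for the Korevaar--Schoen kernel its conclusion is equivalent to rectifiability (Corollary~\ref{c:rect}). On non-abelian Carnot groups even the total energies can diverge, for every non-degenerate family of mollifiers (Corollary~\ref{c:carnot}).

One might expect the conditions in Theorem~\ref{t:2} always to force rectifiability. They do not.

\begin{theo}\label{t:3}
There is a compact, connected, doubling space $\X$ with a $1$-Poincar\'e inequality and with $\m(\X_{\rm rect})=0$ that has the following properties for every $p$ and for $\Omega=\X$.
\begin{itemize}
\item[\rm i)] For every family of $p$-mollifiers, $\Delta_\delta\to0$ in $\Leb^1(\X)$. Moreover, $\ks[f](\cdot,r)\to\mathsf e[f]$ in $\Leb^1(\X)$ for all maps.
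\item[\rm ii)] For the fractional kernels
\begin{equation}\label{e:frac}
\rho_\delta(x,y)=\frac{\delta}{\dd(x,y)^{p(1-\delta)}\,\m\big(B(x,\dd(x,y))\big)},\qquad x\neq y,
\end{equation}
one has $\I_\delta[f]\to\frac1p\mathsf a[f]$ a.e. and in $\Leb^1(\X)$ for all maps.
\end{itemize}
\end{theo}

As in \cite[Theorem 1.2]{O23}, the case $p=1$ concerns Sobolev maps. We do not treat general maps of bounded variation, nor the non-monotone kernels for which two-sided estimates are proved in \cite{O25}.

Section~\ref{s:prel} collects definitions and known facts. The three theorems are proved in Section~\ref{s:proofs}, and Section~\ref{s:cor} contains the two corollaries.

\section{Preliminaries}\label{s:prel}

\subsection{Basic notation}
Balls $B(x,r)$ are closed, and $\langle u\rangle_B\coloneqq\fint_Bu\D\m$. We write $S\Subset\X$ if $S$ has positive distance from the complement of $\X$ in its completion. This holds for compact $S$, and for all $S$ when $\X$ is complete. The identity map of $(\X,\dd)$ is denoted by $\id$. For a Lipschitz function $u$, put
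\[
\Lip u(x)\coloneqq\lims_{r\searrow0}\sup_{B(x,r)}\frac{|u-u(x)|}{r},\qquad
\lip u(x)\coloneqq\limi_{r\searrow0}\sup_{B(x,r)}\frac{|u-u(x)|}{r}.
\]
A pseudometric $\varrho\leq\dd$ equals $\dd_f$ for the $1$-Lipschitz map $f$ onto its metric quotient. We write $\I_\delta[\varrho]$ and $\ks[\varrho]$ for the functionals of this map.

\subsection{Doubling and Poincar\'e conditions, and Sobolev maps}
The following notions are those of \cite{O23}.

\begin{defi}
The space $\X$ is \textbf{internally doubling} if there is $C_D$ such that every $S\Subset\X$ admits $R>0$ with
\[
0<\m(B(x,2r))\leq C_D\,\m(B(x,r))<+\infty\quad\text{whenever }\dist(x,S)\leq R,\ 0<r\leq R.
\]
It supports an \textbf{internal $p$-Poincar\'e inequality} if there are $C_P$ and $\lambda\geq1$ such that, for $x$ and $r$ in a range of the same form, all Lipschitz functions satisfy
\begin{equation}\label{e:PI}
\fint_{B(x,r)}|u-\langle u\rangle_{B(x,r)}|\D\m\leq C_P\,r\Big(\fint_{B(x,\lambda r)}(\Lip u)^p\D\m\Big)^{1/p}.
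\end{equation}
If both conditions hold, we call $\X$ a \textbf{PI space}.
\end{defi}

From now on $\X$ is internally doubling. Then $\X$ is locally compact, $\m$ is a Radon measure, and the Lebesgue differentiation theorem holds \cite[Section 3.4]{HKST}.

\begin{lem}\label{l:doub}
Let $u\colon\X\to\R$ be Lipschitz.
\begin{itemize}
\item[\rm i)] If $x$ is a density point of $E$, then $\dist(y,E)=o(\dd(x,y))$ as $y\to x$.
\item[\rm ii)] If $r_k\to0$ and $\fint_{B(x,r_k)}|u|\D\m=o(r_k)$, then $\sup_{B(x,\theta r_k)}|u|=o(r_k)$ for every $\theta\in(0,1)$.
\item[\rm iii)] For a.e. $x$, with constants depending only on $C_D$,
\[
\Lip u(x)\leq C\lims_{r\searrow0}\fint_{B(x,r)}\frac{|u-u(x)|}{r}\D\m
\leq C'\lims_{r\searrow0}\fint_{B(x,r)}\frac{|u-\langle u\rangle_{B(x,r)}|}{r}\D\m.
\]
The second inequality holds at every point.
\end{itemize}
\end{lem}

\begin{proof}
For small $r$ and $y\in B(x,r)$ we have $\m(B(y,\varepsilon r))\geq c(\varepsilon)\m(B(x,r))$. This gives i) and ii). The second inequality in iii) follows by telescoping over the balls $B(x,2^{-k}r)$.

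For the first one, consider for rational $a$ and $j\in\mathbb N$ the closed sets
\[
E_{a,j}\coloneqq\{y: |u(z)-u(y)|\leq a\,\dd(y,z)\text{ whenever }\dd(y,z)<1/j\}.
\]
Almost every $x$ with $L\coloneqq\Lip u(x)>0$ is a density point of some $E_{a,j}$ with $a<2L$. By i), there are $y_k\in E_{a,j}$ with $0<r_k\coloneqq\dd(x,y_k)\to0$ and $|u(y_k)-u(x)|\geq\frac34Lr_k$. For large $k$ we get $|u-u(x)|\geq Lr_k/2$ on $B(y_k,r_k/8)$, and this ball occupies a fixed fraction of $B(x,2r_k)$.
\end{proof}

For an open set $O$, the Cheeger energy $\mathrm E_p[u](O)$ is the infimum of $\limi_k\int_O(\Lip u_k)^p\D\m$ over locally Lipschitz $u_k$ converging to $u$ in $\Leb^p_{Loc}(O)$.

\begin{defi}\label{d:sob}
An essentially separably valued Borel map $f\colon\X\to\Y$ belongs to $\mathrm W^{1,p}(\X,\Y)$ if $\dd_\Y(f,y_0)\in\Leb^p(\X)$ for some $y_0\in\Y$, and there is $0\leq G\in\Leb^1(\X)$ with $\mathrm E_p[\phi\circ f](O)\leq\int_OG\D\m$ for all open $O$ and all bounded $1$-Lipschitz $\phi\colon\Y\to\R$.
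\end{defi}

On a PI space, approximation shows that \eqref{e:PI} holds on small balls for $u=\phi\circ f$, with $G$ in place of $(\Lip u)^p$. We fix an isometric embedding of the essential image of $f$ into $\ell^\infty$ and regard $f$ as an $\ell^\infty$-valued map.

\subsection{Requirements for mollifiers}\label{s:mol}
Put $\sigma(\delta,x,r)\coloneqq\sup_{y\notin B(x,r)}\rho_\delta(x,y)$, with $\sup\emptyset=0$.

\begin{defi}
Borel functions $\rho_\delta\colon\X\times\X\to[0,+\infty)$, $\delta\in(0,1)$, form a \textbf{family of $p$-mollifiers} if the following conditions hold.
\begin{itemize}
\item[(M1)] $\rho_\delta(x,y)\geq\rho_\delta(x,z)$ whenever $0<\dd(x,y)\leq\dd(x,z)$.
\item[(M2)] For every $r>0$, as $\delta\searrow0$, we have $\sigma(\delta,x,r)\to0$ for each $x$, and
\[
\sup_{x\in\X}\int_{\X\setminus B(x,r)}\big(\rho_\delta(x,y)+\rho_\delta(y,x)\big)\D\m(y)\to0.
\]
\item[(M3)] Let $S\Subset\X$, let $R>0$ be sufficiently small, and put $r_k\coloneqq2^{-k}R$. There is $M$ such that for all small $\delta$ one can find $c_{\delta,k}\geq0$ with $\sum_kc_{\delta,k}\leq M$ and
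\[
\rho_\delta(x,y)\leq\sum_{k\geq0}c_{\delta,k}\frac{\chi_{B(x,r_k)}(y)}{r_k^p\,\m(B(x,r_k))}\quad\text{for }x\in S,\ 0<\dd(x,y)\leq R.
\]
\end{itemize}
\end{defi}

By (M2) and (M3), $\kappa_\delta\leq M+1$ on $\Omega$ for small $\delta$. The \emph{Korevaar--Schoen kernels} $\chi_{B(x,\delta)}(y)/\big(\delta^p\m(B(x,\delta))\big)$ form such a family and are Borel in $(\delta,x,y)$. For them $\I_\delta[f](x)=\ks[f](x,\delta)$ as soon as $B(x,\delta)\subseteq\Omega$.

Let us check that the families of \cite[Section 2.4]{O23} are included. Given $\delta$, $x$, $r$, and $h>1$, put $B_k\coloneqq B(x,h^{-k}r)$, $\sigma_k\coloneqq\sigma(\delta,x,h^{-k}r)$ for $k\geq0$, $\sigma_{-1}\coloneqq0$, and
\[
\Pi_k(\delta,x,r,h)\coloneqq(\sigma_k-\sigma_{k-1})\,\m(B_k)\,(h^{-k}r)^p.
\]
A \emph{$p$-admissible} family in the sense of \cite{O23} satisfies (M1), (M2), and
\[
\lims_{r\searrow0}\lims_{\delta\searrow0}\sum_k\sup_{x\in S}\Pi_k(\delta,x,r,2)<+\infty\quad\text{for }S\Subset\X.
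\]
For a \emph{strongly $p$-admissible} family there is moreover a function $\Theta_M$ with
\begin{equation}\label{e:Theta}
\lims_{h\searrow1}\esup_{x}\lims_{r\searrow0}\lims_{\delta\searrow0}\Big|\Theta_M(x)-\sum_k\Pi_k(\delta,x,r,h)\Big|=0.
\end{equation}
We need no other properties of these classes. By (M1), $\sigma_k\leq\rho_\delta(x,\cdot)\leq\sigma_{k+1}$ on $B_k\setminus B_{k+1}$. Hence, on $B_0\setminus\{x\}$,
\begin{equation}\label{e:sandwich}
\sum_{k\geq0}(\sigma_k-\sigma_{k-1})\chi_{B_k}\leq\rho_\delta(x,\cdot)\leq\sigma_0\chi_{B_0}+\sum_{k\geq1}(\sigma_k-\sigma_{k-1})\chi_{B_{k-1}}.
\end{equation}
The upper bound with $h=2$ and the doubling inequality give (M3).

\subsection{Charts}\label{s:charts}
A \emph{chart} is a compact set $U$ of positive measure together with a Lipschitz map $\varphi\colon\X\to\R^n$, $n\geq0$, such that the following holds. For every Lipschitz $u\colon\X\to\R$ and a.e. $x\in U$, there is a unique linear form $D_xu$ with
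\[
u(y)-u(x)=D_xu\big(\varphi(y)-\varphi(x)\big)+o(\dd(x,y))\quad\text{as }y\to x.
\]
An \emph{atlas} on a Borel set $A$ is a countable family of disjoint charts in $A$ that cover almost all of $A$. We use four known results.

\begin{theo}\label{t:known}
Let $K$ be a compact metric space with a finite Borel measure $\mu$.
\begin{itemize}
\item[\rm i)] \textup{(\cite{Ke}, \cite[Section 10]{B15})} Suppose $\lims_{r\searrow0}\mu(B(x,2r))/\mu(B(x,r))<+\infty$ a.e., and there is $C$ such that $\Lip u\leq C\lip u$ a.e. for every Lipschitz $u$. Then $K$ has an atlas.
\item[\rm ii)] \textup{(\cite[Theorem 1.1]{DMR})} Every chart of an atlas on $K$ satisfies $\varphi_\#(\mu|_U)\ll\mathcal L^n$.
\item[\rm iii)] \textup{(\cite{AGS})} Let $1<q<+\infty$, and let $g\in\Leb^q$ be an upper gradient of a Lipschitz function $u$ on $K$. There are Lipschitz $u_k\to u$ in $\Leb^q$ such that $\Lip u_k$ converges in $\Leb^q$ to a function not exceeding $g$.
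\item[\rm iv)] \textup{(\cite{Ki})} Let $F$ be a Lipschitz map from a Borel set $E\subseteq\R^n$ to a metric space. For a.e. $z\in E$ there is a seminorm $s$ with $\dd_F(z,z+v)=s(v)+o(|v|)$ for $z+v\in E$.
\end{itemize}
\end{theo}

We transfer these facts to the internal setting. The last assertion below is a local form of Cheeger's theorem.

\begin{prop}\label{p:atlas}
Every chart in $\X$ satisfies $\varphi_\#(\m|_U)\ll\mathcal L^n$. If there is $C$ such that $\Lip u\leq C\lip u$ a.e. on a Borel set $A$ for every Lipschitz $u\colon\X\to\R$, then $A$ has an atlas. A PI space has an atlas, and all its charts have $n\geq1$.
\end{prop}

\begin{proof}
Let $K\subseteq\X$ be compact. Lipschitz functions on $K$ extend to $\X$. By Lemma~\ref{l:doub}~i), at a density point of $K$ the quantities $\Lip u$ and $\lip u$, and hence the notion of a differential, are the same in $K$ and in $\X$. The measure $\m|_K$ is pointwise doubling at such points. So the first two assertions follow from Theorem~\ref{t:known}~i), ii), after exhausting $A$ by disjoint compact sets.

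Let $\X$ be a PI space. The function $\lip u$ is an upper gradient of $u$ \cite[Section 6.2]{HKST}. Apply Theorem~\ref{t:known}~iii) on a compact ball with $q=2p$. It shows that, on small balls in the interior, \eqref{e:PI} holds with $\lip u$ and $q$ in place of $\Lip u$ and $p$. Lemma~\ref{l:doub}~iii) and Lebesgue differentiation give $\Lip u\leq C\lip u$ a.e.

Suppose a chart $U$ has $n=0$. Take a density point $x$ of $U$ and put $u\coloneqq\dd(x,\cdot)$. Then $\Lip u=0$ a.e. on $U$, so the right-hand side of \eqref{e:PI} is $o(r)$. Parts iii) and ii) of Lemma~\ref{l:doub} give $\sup_{B(x,r)}u=o(r)$. This is impossible, since $x$ is not isolated.
\end{proof}

Fix an atlas on $A$. Differentials obey the product and chain rules. By Lemma~\ref{l:doub}~i), they are local: $Du=Dw$ a.e. on $A\cap\{u=w\}$. For a.e. $x\in U$, uniqueness of differentials shows that $|\xi|_x\coloneqq\Lip(\xi\circ\varphi)(x)$ is a norm on $(\R^n)^*$, and $|D_xu|_x=\Lip u(x)$. The dual norm on $\R^n$ is $\|\cdot\|_x$. After subdividing the charts, we assume that on each of them these norms are within a factor $2$ of a fixed norm.

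Approximating the unit ball of $|\cdot|_x$ by finite sets gives $\|\varphi(y)-\varphi(x)\|_x\leq(1+o(1))\dd(x,y)$. Thus, with $\ell$ as in \eqref{e:ell}, every $1$-Lipschitz $u$ satisfies, for a.e. $x\in A$,
\begin{equation}\label{e:lin}
\|\varphi(y)-\varphi(x)\|_x=\ell(x,y)+o(\dd(x,y)),\qquad|u(y)-u(x)|\leq\ell(x,y)+o(\dd(x,y)).
\end{equation}
The defect of the Korevaar--Schoen kernels is
\[
\alpha(x,r)\coloneqq r^{-p}\fint_{B(x,r)}(\dd^p-\ell^p)(x,y)\D\m(y).
\]
Put $g_x\coloneqq\dd(x,\cdot)-\|\varphi(\cdot)-\varphi(x)\|_x$. Since $(\dd-\ell)^p\leq\dd^p-\ell^p$, Lemma~\ref{l:doub}~ii) and \eqref{e:lin} show that, for $r_k\to0$ and $\theta\in(0,1)$,
\begin{equation}\label{e:flat}
\alpha(x,r_k)\to0\quad\Longrightarrow\quad\fint_{B(x,r_k)}|g_x|\D\m+\sup_{B(x,\theta r_k)}|g_x|=o(r_k).
\end{equation}

For a Lipschitz map $f=(f^i)_{i\in\mathbb N}\colon\X\to\ell^\infty$ we define
\[
\md_x[f](v)\coloneqq\sup_i|D_xf^i(v)|.
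\]
Seminorms of this kind were studied by J.~Cheeger, B.~Kleiner, and A.~Schioppa \cite{CKS}. In general they do not approximate $\dd_f$ to first order. A Sobolev map on a PI space agrees with Lipschitz maps $f_j$ on sets $E_j$ that cover almost all of $\X$ (Lemma~\ref{l:sob}), and we put $\md_x[f]\coloneqq\md_x[f_j]$ on $E_j$. By locality, this is well defined a.e.

\section{Proofs}\label{s:proofs}

\subsection{Auxiliary statements}
The first lemma reduces Sobolev maps to Lipschitz ones. It follows the scheme of \cite{GT}. The use of Riesz-type potentials to include $p=1$ comes from \cite{O23}.

\begin{lem}\label{l:sob}
Let $\X$ be a PI space, let $f\in\mathrm W^{1,p}(\X,\Y)$, and let $G$ be as in Definition~\ref{d:sob}. Let $(\rho_\delta)$ be a family of $p$-mollifiers and $\Omega\Subset\X$ an open set.
\begin{itemize}
\item[\rm i)] We have $\lims_{r\searrow0}\ks[f](x,r)\leq CG(x)$ a.e. There are Borel sets $E_j$ covering almost all of $\X$ and Lipschitz maps $f_j\colon\X\to\ell^\infty$ such that $f=f_j$ on $E_j$ and $\ks[f](x,r)-\ks[f_j](x,r)\to0$ for a.e. $x\in E_j$.
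\item[\rm ii)] For each $r>0$, the functions $x\mapsto\int_{\X\setminus B(x,r)}\dd_f(x,y)^p\rho_\delta(x,y)\D\m(y)$ tend to zero pointwise and in $\Leb^1(\X)$.
\item[\rm iii)] Let $\delta_k\to0$ and $0\leq g_k\leq\I_{\delta_k}[f]+H_0$ with $0\leq H_0\in\Leb^1(\Omega)$. If the measurable functions $g_k$ tend to zero a.e. on $\Omega$, then they tend to zero in $\Leb^1(\Omega)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $S\Subset\X$. Below, $x\in S$, and $r$ is smaller than a radius that depends only on $S$. Put
\[
\mathcal A_rG(x)\coloneqq\langle G\rangle_{B(x,r)},\qquad\mathcal R_r\coloneqq\sum_{k\geq1}2^{-k}\mathcal A_{4\lambda2^{-k}r},\qquad\mathcal T_r\coloneqq\mathcal R_r+\mathcal A_{3\lambda r}.
\]
Apply the Poincar\'e inequality, the telescoping argument, and Jensen's inequality to countably many truncated distance functions composed with $f$; compare \cite[Lemma 3.3]{O23}. For $x,y$ outside a null set this gives
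\begin{equation}\label{e:point}
\dd_f(x,y)^p\leq Cr^p\big(\mathcal R_rG(x)+\mathcal R_rG(y)\big)\quad\text{if }\dd(x,y)\leq r.
\end{equation}
By Fubini's theorem and doubling, $\mathcal A_r\mathcal R_r\leq C\mathcal A_{3\lambda r}$ on non-negative functions, and the operators $\mathcal T_r\colon\Leb^1(\X)\to\Leb^1(S)$ are uniformly bounded. Since $\mathcal R_rG\leq c+\mathcal R_r|G-c|$ for every constant $c\geq0$, we obtain for every Borel set $E$
\begin{equation}\label{e:bad}
\frac1{\m(B(x,r))}\int_{B(x,r)\setminus E}\frac{\dd_f(x,y)^p}{r^p}\D\m(y)\leq C\Big(c\,\frac{\m(B(x,r)\setminus E)}{\m(B(x,r))}+\mathcal T_r|G-c|(x)\Big).
\end{equation}
In particular $\ks[f](x,r)\leq C\mathcal T_rG(x)$, which gives the first claim of i).

By \eqref{e:point}, $f$ is Lipschitz on small pieces of the sets $\{x\in S:\mathcal R_rG(x)\leq j\text{ for all }r\leq1/j\}$, with the null set removed. Exhausting $\X$ by compact sets $S$, we get the sets $E_j$. The maps $f_j$ are obtained by coordinatewise extension. Let $x\in E_j$ be a density point of $E_j$ and a Lebesgue point of $G$. Then \eqref{e:bad} with $E=E_j$ and $c=G(x)$ shows that $B(x,r)\setminus E_j$ contributes $o(1)$ to $\ks[f](x,r)$. The same is clear for $f_j$, so i) follows.

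Assertion ii) follows from (M2), since $\dd_f(x,y)^p\leq2^p(F(x)+F(y))$ with $F\coloneqq\dd_\Y(f,y_0)^p\in\Leb^1(\X)$.

For iii), take $S=\Omega$ and fix a small $R$ as in (M3). By ii),
\[
\I_\delta[f]\leq C\sum_kc_{\delta,k}\mathcal T_{r_k}G+o(1),
\]
where the last term tends to zero in $\Leb^1(\Omega)$. Write $G=G_0+G_1$, where both terms are non-negative, $G_0$ is bounded with compact support, and $\|G_1\|_1\leq\varepsilon$. The functions $\mathcal T_{r_k}G_0$ are uniformly bounded. On $\Omega$ they vanish outside finitely many balls of radius $8\lambda R$ centered in $\Omega$, and these balls have finite measure. Hence there is $0\leq H\in\Leb^1(\Omega)$ with $\lims_\delta\int_\Omega(\I_\delta[f]-H)_+\D\m\leq CM\varepsilon$. Dominated convergence for $\min\{g_k,H+H_0\}$ now gives $\lims_k\int_\Omega g_k\D\m\leq CM\varepsilon$.
\end{proof}

Next we construct maps whose functionals oscillate. Call an open set $W$ a \emph{test set} if $\overline W$ is a compact subset of $\Omega$ and $\m(\partial W)=0$. Almost all small metric neighborhoods of a compact subset of $\Omega$ are test sets. So countably many test sets cover $\Omega$, and the characteristic functions of test sets span a dense subspace of $\Leb^1(\Omega)$. Put
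\[
h_W\coloneqq\min\{1,\dist(\cdot,\X\setminus W)\},\qquad\dd_W(x,y)\coloneqq\min\{\dd(x,y),h_W(x)+h_W(y)\}.
\]
The function $\dd_W$ is a totally bounded pseudometric. Let $\mathcal P_W$ be the set of all pseudometrics $\varrho\leq\dd_W$. It is complete in the uniform distance. The map associated with any $\varrho\in\mathcal P_W$ is $1$-Lipschitz and constant outside $W$, hence Sobolev.

The following lemma is a category argument. Such arguments were used to detect rectifiability by D.~Bate \cite{B20}, with maps into a fixed Euclidean space in place of pseudometrics.

\begin{lem}\label{l:baire}
Let $(\rho_\delta)$ be a family of $p$-mollifiers, $W$ a test set, and $A\subseteq W$ a Borel set with an atlas.
\begin{itemize}
\item[\rm i)] If $\rho_\delta(x,y)$ is Borel in $(\delta,x,y)$, then there is $\varrho\in\mathcal P_W$ with
\[
\lims_{\delta\searrow0}\I_\delta[\varrho](x)-\limi_{\delta\searrow0}\I_\delta[\varrho](x)\geq\lims_{\delta\searrow0}\Delta_\delta(x)\quad\text{for a.e. }x\in A.
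\]
\item[\rm ii)] Without that assumption, there is $\varrho\in\mathcal P_W$ for which this inequality holds with $\I_\delta[\varrho]$ and $\Delta_\delta$ replaced by their integrals over $A$.
\end{itemize}
\end{lem}

\begin{proof}
We only consider $\delta$ so small that $\I_\delta[\dd_W]$ and $\kappa_\delta$ are uniformly bounded on $\Omega$. Then $\I_\delta[\varrho](x)$ and its integral over $A$ are continuous in $\varrho$, by dominated convergence.

We use two dense subsets of $\mathcal P_W$. Let $\mathcal P^+$ consist of the pseudometrics $\max\{\varrho,\min\{\dd_W,t\}\}$ with $\varrho\in\mathcal P_W$ and $t>0$. Let $\mathcal P^-$ consist of the pseudometrics $\max_{i\leq N}|\varrho(x,z_i)-\varrho(y,z_i)|$ with $\varrho\in\mathcal P_W$ and $z_1,\dots,z_N\in\X$. Density follows by taking $t$ small, and by taking for $(z_i)$ a fine $\dd_W$-net.

Every $\varrho\in\mathcal P^+$ agrees with $\dd$ near each point of $W$. By \eqref{e:lin}, every $\varrho\in\mathcal P^-$ satisfies $\varrho(x,y)\leq\ell(x,y)+o(\dd(x,y))$ for a.e. $x\in A$. Together with (M2), this gives, a.e. on $A$,
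\begin{equation}\label{e:pm}
\I_\delta[\varrho]-\kappa_\delta\to0\quad(\varrho\in\mathcal P^+),\qquad
\big(\I_\delta[\varrho]-\kappa_\delta+\Delta_\delta\big)_+\to0\quad(\varrho\in\mathcal P^-).
\end{equation}

For i), put $b^+\coloneqq\lims_\delta\kappa_\delta$ and $b^-\coloneqq\limi_\delta(\kappa_\delta-\Delta_\delta)$, so that $b^+-b^-\geq\lims_\delta\Delta_\delta$. For large $j$ let
\begin{align*}
S_j^+(\varrho)&\coloneqq\{x\in A:\I_\delta[\varrho](x)>b^+(x)-1/j\text{ for some }\delta<1/j\},\\
S_j^-(\varrho)&\coloneqq\{x\in A:\I_\delta[\varrho](x)<b^-(x)+1/j\text{ for some }\delta<1/j\}.
\end{align*}
These functions and sets are $\m$-measurable by the measurable projection theorem. If $\varrho_i\to\varrho$, then each point of $S_j^\pm(\varrho)$ lies in $S_j^\pm(\varrho_i)$ for large $i$. By Fatou's lemma, $\varrho\mapsto\m(S_j^\pm(\varrho))$ is lower semicontinuous. So the set where this function equals $\m(A)$ is a $G_\delta$ set. It contains $\mathcal P^\pm$ by \eqref{e:pm}, and is therefore dense. By Baire's theorem, some $\varrho$ belongs to all these sets. Then $\lims_\delta\I_\delta[\varrho]\geq b^+$ and $\limi_\delta\I_\delta[\varrho]\leq b^-$ a.e. on $A$.

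For ii), put $b^+\coloneqq\lims_\delta\int_A\kappa_\delta\D\m$ and $b^-\coloneqq\limi_\delta\int_A(\kappa_\delta-\Delta_\delta)\D\m$. The sets
\[
\Big\{\varrho:\sup_{\delta<1/j}\int_A\I_\delta[\varrho]\D\m>b^+-\tfrac1j\Big\},\qquad
\Big\{\varrho:\inf_{\delta<1/j}\int_A\I_\delta[\varrho]\D\m<b^-+\tfrac1j\Big\}
\]
are open. By \eqref{e:pm} and dominated convergence they contain $\mathcal P^+$ and $\mathcal P^-$, respectively. Baire's theorem again finishes the proof.
\end{proof}

The last auxiliary statement says that constant vector fields in a chart are asymptotically free of divergence. It rests on the closability of the differential, which we prove by the method of B.~Franchi, P.~Haj{\l}asz, and P.~Koskela \cite{FHK}.

\begin{lem}\label{l:ibp}
Let $\X$ be a PI space with an atlas, and let $(U,\varphi)$ be one of its charts. Almost every $x\in U$ has the following property. Let $r_k\to0$, and let $u_k$ be equi-Lipschitz functions that vanish outside $B(x,2r_k)$ and satisfy $\sup|u_k|=O(r_k)$. Then
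\[
\int_UD_yu_k(v)\D\m(y)=o\big(\m(B(x,r_k))\big)\quad\text{for every }v\in\R^n.
\]
\end{lem}

\begin{proof}
Let $q\coloneqq2p$, with conjugate exponent $q'$. Let $\mathcal F$ be the space of measurable fields $\omega(y)\in(\R^{n(y)})^*$ on $\X$ with $|\omega(y)|_y\in\Leb^q$. It is isomorphic to an $\ell^q$-sum, over the charts, of $\Leb^q$-spaces with finite-dimensional values. So it is separable and reflexive, and $\mathcal F^*$ consists of the vector fields $V$ with $\|V(y)\|_y\in\Leb^{q'}$. Let $\Gamma\subseteq\Leb^q(\X)\times\mathcal F$ be the closure of the set of pairs $(u,Du)$ with $u$ Lipschitz and compactly supported.

We claim that $(0,\omega)\in\Gamma$ implies $\omega=0$. Let $(w_k,Dw_k)\to(0,\omega)$. Take any chart $(U',\varphi')$ of the atlas and a rational covector $\xi$, and put $u\coloneqq\xi\circ\varphi'$. Applying \eqref{e:PI} to $u-w_k$ and letting $k\to\infty$, we get on small balls
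\[
\fint_{B(x,r)}|u-\langle u\rangle_{B(x,r)}|\D\m\leq C_Pr\Big(\fint_{B(x,\lambda r)}|D_yu-\omega(y)|_y^q\D\m(y)\Big)^{1/q}.
\]
By Lemma~\ref{l:doub}~iii), $|\xi|_x\leq C|\xi-\omega(x)|_x$ for a.e. $x\in U'$. Letting $\xi$ tend to $\omega(x)$ proves the claim.

Let $\mathcal V$ be the space of those $V\in\mathcal F^*$ for which there is $b\in\Leb^{q'}(\X)$ with
\[
\int_\X Du(V)\D\m=\int_\X ub\D\m\quad\text{for all compactly supported Lipschitz }u.
\]
By the claim and the Hahn--Banach theorem, no nonzero $\omega\in\mathcal F$ annihilates $\mathcal V$. By reflexivity, $\mathcal V$ is dense in $\mathcal F^*$. Choose a dense sequence $V_j\in\mathcal V$, with associated functions $b_j$. Approximating the fields $v\chi_U$ with rational $v$, we see that $\{V_j(x)\}_j$ is dense in $\R^n$ for a.e. $x\in U$.

Let such a point $x$ also be a density point of $U$ and a Lebesgue point of all the functions $\chi_UV_j$, $\chi_{\X\setminus U}\|V_j\|$, and $|b_j|$. For $v=V_j(x)$ and $B\coloneqq B(x,2r_k)$ we have
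\[
\Big|\int_UDu_k(v)\D\m\Big|\leq C\int_{B\cap U}\|V_j-v\|\D\m+C\int_{B\setminus U}\|V_j\|\D\m+Cr_k\int_B|b_j|\D\m=o(\m(B)).
\]
These vectors $v$ span $\R^n$, so the lemma follows by linearity.
\end{proof}

\subsection{The first result}

\begin{proof}[Proof of Theorem~\ref{t:1}~\textup{i)}]
Let $\varphi\colon U\to E\subseteq\R^n$ be a biLipschitz bijection of compact sets with $\varphi_\#(\m|_U)=\vartheta\mathcal L^n$. Almost every $x\in U$ is a density point of $U$ for which $z\coloneqq\varphi(x)$ has the following properties. It is a density point of $E$ and a Lebesgue point of $\vartheta$ with $\vartheta(z)>0$. Moreover, Theorem~\ref{t:known}~iv) provides seminorms $N$ and $s$ at $z$ for the maps $\varphi^{-1}$ and $f\circ\varphi^{-1}$. Since $\varphi$ is biLipschitz, $N$ is a norm.

The sets $r^{-1}\big(\varphi(U\cap B(x,r))-z\big)$ are uniformly bounded and converge in measure to $\{N\leq1\}$. Also $\vartheta(z+r\,\cdot)\to\vartheta(z)$ in $\Leb^1_{Loc}$, and $B(x,r)\setminus U$ is asymptotically negligible in $B(x,r)$. A change of variables gives $\ks[f](x,r)\to\fint_{\{N\leq1\}}s^p\D\mathcal L^n$.
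\end{proof}

The same computation shows that, for a.e. $x\in U$,
\begin{equation}\label{e:dens}
\lim_{r\searrow0}\frac{\m(B(x,r))}{r^n}\in(0,+\infty),\qquad\lim_{r\searrow0}\ks[\id](x,r)=\frac n{n+p}.
\end{equation}

\begin{lem}\label{l:rect}
For a Borel set $A$ with an atlas, the following are equivalent:
\begin{itemize}
\item[\rm a)] $A$ is rectifiable;
\item[\rm b)] for every Lipschitz map $f$, $\ks[f](x,r)$ converges as $r\searrow0$ for a.e. $x\in A$;
\item[\rm c)] $\alpha(x,r)\to0$ as $r\searrow0$ for a.e. $x\in A$;
\item[\rm d)] $\ell(x,y)=\dd(x,y)+o(\dd(x,y))$ as $y\to x$ for a.e. $x\in A$.
\end{itemize}
\end{lem}

\begin{proof}
We have just proved that a) implies b). Lemma~\ref{l:baire}~i), applied to the Korevaar--Schoen kernels and to the sets $A\cap W$, shows that b) implies c). By \eqref{e:flat}, c) implies d).

Assume d). We conclude as in \cite{CDJPS}. Almost all of a chart $(U,\varphi)$ is covered by the closed sets
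\[
U_j\coloneqq\{x\in U:\dd(x,y)\leq j|\varphi(y)-\varphi(x)|\text{ whenever }\dd(x,y)<1/j\}.
\]
Since there are no isolated points, $n\geq1$. The map $\varphi$ is biLipschitz on every subset of $U_j$ of diameter less than $1/j$. Absolute continuity is given by Proposition~\ref{p:atlas}, so a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}~\textup{ii)}]
For a pseudometric $\varrho\leq\dd$, let $Z(\varrho)$ be the set of points at which $\ks[\varrho](x,r)$ diverges as $r\searrow0$. For small $r$ this quantity is right-continuous in $r$, so convergence can be tested on rational radii. In particular $Z(\varrho)$ is Borel. Since $\m$ is $\sigma$-finite, there are $\varrho_1,\varrho_2,\ldots$ such that $Z\coloneqq\bigcup_jZ(\varrho_j)$ contains every $Z(\varrho)$ up to a null set.

Thus $\ks[f](x,r)$ converges a.e. on $A\coloneqq\X\setminus Z$ for every Lipschitz map $f$. For a Lipschitz function $u$, Lemma~\ref{l:doub}~iii) gives, for a.e. $x\in A$,
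\[
\Lip u(x)^p\leq C\lims_{r\searrow0}\ks[u](x,r)=C\limi_{r\searrow0}\ks[u](x,r)\leq C\lip u(x)^p.
\]
By Proposition~\ref{p:atlas}, $A$ has an atlas. By Lemma~\ref{l:rect}, it is rectifiable. Hence $Z$ contains almost all of $\X\setminus\X_{\rm rect}$.

Choose $t_j\in[0,\varepsilon2^{-j}]$ independently and uniformly at random, and put $\dd'\coloneqq(\dd^p+\sum_jt_j\varrho_j^p)^{1/p}$. This is a metric between $\dd$ and $(1+\varepsilon)\dd$, and the corresponding functional is $\ks[\id]+\sum_jt_j\ks[\varrho_j]$. If $x\in Z(\varrho_j)$ and all coefficients except $t_j$ are fixed, then this functional converges at $x$ for at most one value of $t_j$. By Fubini's theorem, almost every choice of $(t_j)$ gives divergence a.e. on $Z$.
\end{proof}

\subsection{The second result}
In this subsection $\X$ is a PI space with a fixed atlas. The main step is to compute the limit along any sequence of scales at which the defect vanishes. Nothing is assumed about the other scales. The translation invariance in Step~2 is related to the description of blow-ups in \cite{CKS}, which is obtained there from Alberti representations.

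\begin{theo}\label{t:key}
Let $f\in\mathrm W^{1,p}(\X,\Y)$. For a.e. $x$, every sequence $r_k\to0$ with $\alpha(x,r_k)\to0$ satisfies
\[
\ks[f](x,r_k)\to\mathsf e[f](x),\qquad\ks[\id](x,r_k)\to\frac{n(x)}{n(x)+p}.
\]
\end{theo}

\begin{proof}
By Lemma~\ref{l:sob}~i), it suffices to treat an $L$-Lipschitz map $f=(f^i)\colon\X\to\ell^\infty$. Let $x$ be a density point of a chart $(U,\varphi)$ at which \eqref{e:flat} and Lemma~\ref{l:ibp} hold and all $f^i$ are differentiable. We also require $x$ to be a Lebesgue point of $y\mapsto\chi_U(y)\md_y[f](v)$ for all rational $v$. Almost every point of $U$ qualifies. Write
\begin{gather*}
\|\cdot\|\coloneqq\|\cdot\|_x,\quad\mathbb B\coloneqq\{\|z\|<1\},\quad s\coloneqq\md_x[f],\quad B_k\coloneqq B(x,r_k),\quad\m_k\coloneqq\frac{\m}{\m(B_k)},\\
\varphi_k\coloneqq\frac{\varphi-\varphi(x)}{r_k},\qquad d_k\coloneqq\frac{\dd(x,\cdot)}{r_k},\qquad w_k\coloneqq\frac{\dd_f(x,\cdot)}{r_k}.
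\end{gather*}
By \eqref{e:flat}, for every $\theta<1$,
\begin{equation}\label{e:flatk}
\int_{B_k}\big|d_k-\|\varphi_k\|\big|\D\m_k\to0,\qquad\sup_{\{d_k\leq\theta\}}\big|d_k-\|\varphi_k\|\big|\to0.
\end{equation}
We may pass to subsequences freely. The measures below have bounded masses and uniformly bounded supports, so we may assume that they converge weakly:
\[
(\varphi_k)_\#(\chi_{B_k}\m_k)\to\nu,\qquad(\varphi_k)_\#(w_k\chi_{B_k}\m_k)\to\mu.
\]
By \eqref{e:flatk}, $\nu$ is a probability measure on $\overline{\mathbb B}$. Since $w_k\leq Ld_k$, we also have $\mu=w\nu$ with $0\leq w(z)\leq L\|z\|$. Note that $\m_k(B(x,2r_k)\setminus U)\to0$, so this set can be ignored in integrals of bounded functions.

\emph{Step 1: $\nu\ll\mathcal L^n$.} Let $\eta$ be a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. We may assume that $(\varphi_k)_\#(\eta(d_k)\m_k)\to\tilde\nu\geq\nu$. Apply Lemma~\ref{l:ibp} to
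\begin{equation}\label{e:test}
u_k\coloneqq r_k\,\eta(d_k)\,\psi(\varphi_k),\qquad\psi\in C_c^\infty(\R^n).
\end{equation}
Almost everywhere on $U$ we have
\[
Du_k(v)=\eta(d_k)\,\partial_v\psi(\varphi_k)+\psi(\varphi_k)\,D\big(r_k\eta(d_k)\big)(v),
\]
and the last term is at most $C\|v\|\sup|\psi|$ in absolute value. Hence $|\int\partial_v\psi\D\tilde\nu|\leq C\|v\|\sup|\psi|$. So the distributional derivatives of $\tilde\nu$ are finite measures, which means that $\tilde\nu$ has a density of bounded variation. In particular $\nu\ll\mathcal L^n$ and $\nu(\partial\mathbb B)=0$.

\emph{Step 2: $\nu$ is the normalized Lebesgue measure on $\mathbb B$.} Let $\psi$ be supported in $\{\|z\|\leq\theta\}$, and let $\theta<\theta_1<\theta_2<1$. Now take $\eta$ equal to $1$ on $[0,\theta_1]$ and to $0$ on $[\theta_2,+\infty)$. By the second part of \eqref{e:flatk}, $\psi(\varphi_k)=0$ on $\{\theta_1\leq d_k\leq\theta_2\}$ for large $k$. So the term containing the differential of the cutoff vanishes. By the first part of \eqref{e:flatk},
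\[
\m_k\big(B_k\cap\{d_k>\theta_1\}\cap\{\|\varphi_k\|\leq\theta\}\big)\to0.
\]
So in the remaining term $\eta(d_k)$ can be replaced by $\chi_{B_k}$. Lemma~\ref{l:ibp}, applied to \eqref{e:test}, now gives $\int\partial_v\psi\D\nu=0$. Thus $\nu$ has constant density in $\mathbb B$, and Step~1 proves the claim. In particular,
\[
\ks[\id](x,r_k)=\int_{B_k}d_k^p\D\m_k\to\fint_{\mathbb B}\|z\|^p\D\mathcal L^n(z)=\frac n{n+p}.
\]

\emph{Step 3: $w\leq s$.} Choose $N_k$ so large that $w_k'\coloneqq\max_{i\leq N_k}|f^i-f^i(x)|/r_k$ satisfies $\int_{B_k}(w_k-w_k')\D\m_k\to0$. The function $r_kw_k'$ is $L$-Lipschitz. By locality, $|D_y(r_kw_k')(v)|\leq\md_y[f](v)$ for a.e. $y\in U$. Apply Lemma~\ref{l:ibp} to $r_k\eta(d_k)\psi(\varphi_k)w_k'$, with $\eta$ and $\psi$ as in Step~2. This gives
\[
\Big|\int_{B_k}w_k\,\partial_v\psi(\varphi_k)\D\m_k\Big|\leq\int_{B_k\cap U}|\psi(\varphi_k(y))|\,\md_y[f](v)\D\m_k(y)+o(1).
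\]
For rational $v$, the Lebesgue point property yields $|\int w\,\partial_v\psi\D\nu|\leq s(v)\int|\psi|\D\nu$. By continuity this holds for all $v$. Therefore $w$ has a Lipschitz representative on the convex set $\mathbb B$, with $|w(z)-w(z')|\leq s(z-z')$. The bound $w(z)\leq L\|z\|$ forces $w(0)=0$. Hence $w\leq s$, and
\begin{equation}\label{e:mean}
\lim_k\int_{B_k}\big(w_k-s(\varphi_k)\big)\D\m_k=\int(w-s)\D\nu\leq0.
\end{equation}

\emph{Step 4: conclusion.} Given $\varepsilon>0$, Dini's theorem provides $N$ with $s(z)\leq\max_{i\leq N}|D_xf^i(z)|+\varepsilon\|z\|$ for all $z$. Since $f^1,\dots,f^N$ are differentiable at $x$, we get $w_k\geq s(\varphi_k)-2\varepsilon$ on $B_k$ for large $k$. Together with \eqref{e:mean}, this shows that $\int_{B_k}|w_k-s(\varphi_k)|\D\m_k\to0$. Both functions are uniformly bounded on $B_k$, so
\[
\ks[f](x,r_k)=\int_{B_k}w_k^p\D\m_k\to\int s^p\D\nu=\mathsf e[f](x).\qedhere
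\]
\end{proof}

We now pass from balls to general mollifiers.

\begin{prop}\label{p:suff}
Let $f\in\mathrm W^{1,p}(\X,\Y)$. Then $\mathsf a[f]\in\Leb^1(\X)$. For a.e. $x\in\Omega$, every sequence $\delta_k\to0$ with $\Delta_{\delta_k}(x)\to0$ satisfies
\[
\I_{\delta_k}[f](x)-\kappa_{\delta_k}(x)\,\mathsf a[f](x)\to0.
\]
If $\Delta_\delta\to0$ locally in measure on $\Omega$, then $\I_\delta[f]-\kappa_\delta\,\mathsf a[f]\to0$ in $\Leb^1(\Omega)$.
\end{prop}

\begin{proof}
Almost everywhere on $E_j$ we have $\md_x[f](v)\leq\|v\|_x\sup_i\Lip f_j^i(x)$. So Lemma~\ref{l:doub}~iii) and Lemma~\ref{l:sob}~i) give $\mathsf a[f]\leq CG$ a.e.

Fix $x\in\Omega$ as in Theorem~\ref{t:key} with $\lims_r\ks[f](x,r)<+\infty$. Put $a\coloneqq\mathsf a[f](x)$, and let $\varepsilon>0$. We claim that there is $j\in\mathbb N$ with
\[
\big|\ks[f](x,t)-a\,\ks[\id](x,t)\big|\leq\varepsilon\,\ks[\id](x,t)+j\,\alpha(x,t)\quad\text{for all }t\leq1/j.
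\]
Otherwise, for each $j$ this fails at some $t_j\leq1/j$. The left-hand sides are bounded for large $j$, so $\alpha(x,t_j)\to0$. By Theorem~\ref{t:key}, the left-hand sides then tend to zero, while $\ks[\id](x,t_j)$ has a positive limit. This is a contradiction.

Fix $r\leq1/j$ so small that $B(x,r)\subseteq\Omega$ and $\m(B(x,r))<+\infty$. For every ball $Q=B(x,t)$ with $t\leq r$, the claim says that
\begin{equation}\label{e:layer}
\Big|\int_Q(\dd_f^p-a\,\dd^p)(x,y)\D\m(y)\Big|\leq\int_Q\big(\varepsilon\,\dd^p+j(\dd^p-\ell^p)\big)(x,y)\D\m(y).
\end{equation}
By (M1), each set $\{y\in B(x,r):\rho_\delta(x,y)>\tau\}$ is, apart from the point $x$, empty or an increasing union of such balls. So \eqref{e:layer} holds for these sets as well. Integrate over $\tau>0$, and use (M2) and Lemma~\ref{l:sob}~ii) outside $B(x,r)$. We obtain
\[
|\I_\delta[f](x)-a\kappa_\delta(x)|\leq\varepsilon\kappa_\delta(x)+j\Delta_\delta(x)+o(1)\quad\text{as }\delta\searrow0.
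\]
Since $\kappa_\delta$ is bounded, the pointwise assertion follows.

If $\Delta_\delta\to0$ locally in measure, then every sequence $\delta_k\to0$ has a subsequence along which $\Delta_{\delta_k}\to0$ a.e. Along it, Lemma~\ref{l:sob}~iii) applies to $g_k\coloneqq|\I_{\delta_k}[f]-\kappa_{\delta_k}\mathsf a[f]|$ with $H_0\coloneqq(M+1)\mathsf a[f]$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
In all three parts, sufficiency and the value of the limit follow from Proposition~\ref{p:suff}, because $\mathsf a[f]\in\Leb^1$ and $\kappa_\delta$ is uniformly bounded.

For necessity, fix a test set $W$. By (M2), $\I_\delta[\dd_W]-\kappa_\delta\chi_W\to0$ at every point of $\Omega\setminus\partial W$. By Lemma~\ref{l:sob}~iii), the same holds in $\Leb^1(\Omega)$. Using $\dd_W$ as a test map, we get the required convergence of $\kappa_\delta$ in ii) and iii). In i) we get the convergence of $\int_W\kappa_\delta\D\m$ for all test sets. This is weak$^*$ convergence, because the functions $\chi_W$ span a dense subspace of $\Leb^1(\Omega)$.

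It also follows that $\int_{\Omega\setminus W}\I_\delta[\varrho]\D\m\to0$ for every $\varrho\in\mathcal P_W$. So in cases i) and ii) the numbers $\int_W\I_\delta[\varrho]\D\m$ converge for every such $\varrho$, and Lemma~\ref{l:baire}~ii) gives $\int_W\Delta_\delta\D\m\to0$. In case iii), Lemma~\ref{l:baire}~i) gives $\Delta_\delta\to0$ a.e. on $W$. Since test sets cover $\Omega$, the proof is complete.
\end{proof}

\subsection{The third result}
The example is a diamond space of Laakso type; compare \cite{L,CK}. We place the diamonds so that only a small part of the space branches at any given scale, while almost every point meets infinitely many branchings.

\begin{proof}[Proof of Theorem~\ref{t:3}]
\emph{Construction.} List all closed triadic subintervals of $[0,1]$ as $J_1,J_2,\dots$, in order of non-increasing length, and put $\tau_j\coloneqq3^{-j^2}$. Divide $J_j$ into intervals of length $3\tau_j$, and let $O_j$ be the union of their open middle thirds. Put $h_j\coloneqq\dist(\cdot,[0,1]\setminus O_j)$. For $i<j$, the points of $\partial O_i$ are multiples of $3\tau_j$. Hence
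\begin{equation}\label{e:sep}
\dist(\partial O_i,\overline{O_j})\geq\tau_j,\qquad h_i\geq2h_j\ \text{ on }O_i\cap O_j\qquad(i<j).
\end{equation}
Let $\X\subseteq\ell^\infty$ be the image of $[0,1]\times\{-1,1\}^{\mathbb N}$ under
\[
(t,\omega)\mapsto\big(t,\omega_1h_1(t),\omega_2h_2(t),\dots\big).
\]
Let $\m$ be the image of the product of Lebesgue measure and the uniform measure on signs. The space $\X$ is compact and connected, of diameter $1$. We work in the parameters $x=(t,\omega)$ and $y=(s,\omega')$, in which
\begin{equation}\label{e:exd}
\dd(x,y)=\max\Big\{|t-s|,\ \sup_{j:\,\omega_j\neq\omega_j'}\big(h_j(t)+h_j(s)\big)\Big\}.
\end{equation}

\emph{Doubling.} Put $F(t,r)\coloneqq\{j:h_j(t)>r\}$, $I\coloneqq[t-r,t+r]\cap[0,1]$, and
\[
Q=Q(x,r)\coloneqq I\times\{\omega':\omega_j'=\omega_j\text{ for }j\in F(t,r)\}.
\]
By \eqref{e:exd}, $B(x,r)\subseteq Q(x,r)\subseteq B(x,3r)$. By \eqref{e:sep}, $\#F(t,r)\leq\#F(t,2r)+1$. So $\m$ is doubling, and for $r\leq1$,
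\begin{equation}\label{e:exvol}
\m(B(x,r))\asymp r\,2^{-\#F(t,r)},\qquad\#F(t,r)\leq\sqrt{\log_3(1/r)}.
\end{equation}

\emph{The Poincar\'e inequality.} Let $u$ be Lipschitz, so that $|\partial_su|\leq\Lip u$. For $j\notin F(t,r)$, let $P_j$ be the averaging over the $j$-th sign, and let $l_j$ be the largest length of a component of $I\cap O_j$. The function $u-P_ju$ vanishes for $s\notin O_j$. Since $h_j(t)\leq r$, we have $I\not\subseteq O_j$, so each component of $I\cap O_j$ has an endpoint outside $O_j$. Thus
\[
\|u-P_ju\|_{\Leb^1(Q)}\leq l_j\|\partial_su\|_{\Leb^1(Q)}.
\]
The indices with $\tau_j\leq2r$ contribute at most $3r$ to $\sum l_j$. If $l_j>0$, then $I$ meets $\partial O_j$. By \eqref{e:sep}, this happens for at most one index with $\tau_j>2r$. Hence $\sum l_j\leq5r$.

The operators $P_j$ are contractions of $\Leb^1(Q)$. So the average $\bar u(s)$ of $u$ over all signs outside $F(t,r)$ satisfies $\|u-\bar u\|_{\Leb^1(Q)}\leq5r\|\partial_su\|_{\Leb^1(Q)}$. The Poincar\'e inequality for $\bar u$ on $I$ then gives
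\[
\|u-\langle u\rangle_Q\|_{\Leb^1(Q)}\leq7r\|\Lip u\|_{\Leb^1(Q)}.
\]
This implies \eqref{e:PI} with $\lambda=3$ for $p=1$, and hence for all $p$.

\emph{Unrectifiability.} For each $j_0$, the set $\bigcup_{j\geq j_0}O_j$ occupies at least a third of every sufficiently short triadic interval, so it has full measure. Thus $\#F(t,r)\to+\infty$ as $r\searrow0$ for a.e. $t$. By \eqref{e:exvol}, $\m(B(x,r))/r\to0$ and $\m(B(x,r))/r^2\to+\infty$ a.e. Comparing with \eqref{e:dens}, we get $\m(\X_{\rm rect})=0$.

\emph{Assertion} i). Put $b(t,r)\coloneqq r^{-1}\sum_{j\notin F(t,r)}h_j(t)$. For $y\in B(x,r)$, formula \eqref{e:exd} gives $\dd(x,y)\leq|t-s|+2r\,b(t,r)$. The coordinate $t$ is a $1$-Lipschitz function on $\X$, so \eqref{e:lin} yields
\begin{equation}\label{e:exalpha}
\alpha(x,r)\leq2p\,b(t,r)+o(1)\quad\text{as }r\searrow0,\text{ for a.e. }x.
\end{equation}
Moreover,
\[
\int_0^1b(t,r)\D t\leq\sum_j|J_j|\min\Big\{\frac{\tau_j}r,\frac{2r}{\tau_j}\Big\}.
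\]
The sum of the minima is bounded uniformly in $r$, each minimum tends to zero with $r$, and $|J_j|\to0$. So the right-hand side tends to zero. Since $\alpha\leq1$, we conclude that $\alpha(\cdot,r)\to0$ in $\Leb^1(\X)$.

For an arbitrary family of $p$-mollifiers, fix $k_0$ and $r<r_{k_0}$. Using (M3) inside $B(x,r)$ and (M2) outside it, we get, uniformly in $x$,
\[
\Delta_\delta(x)\leq\sum_{k\geq k_0}c_{\delta,k}\,\alpha(x,r_k)+M(r/r_{k_0})^p+o(1).
\]
Integrate, and let $\delta\searrow0$, $r\searrow0$, and $k_0\to\infty$ in this order. This gives $\Delta_\delta\to0$ in $\Leb^1$. For the Korevaar--Schoen kernels, Theorem~\ref{t:key} along subsequences also gives $\kappa_\delta\to n/(n+p)$ in measure. So Theorem~\ref{t:2}~ii) applies.

\emph{Assertion} ii). The kernels \eqref{e:frac} clearly satisfy (M1) and (M2). By doubling, they satisfy (M3) for every $R\leq1$ with $c_{\delta,k}=C\delta r_k^{p\delta}$. Take $R=1$. For $p\delta\leq1/2$ we have
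\[
\sum_k\delta r_k^{p\delta}b(t,r_k)=\delta\sum_j\sum_{k:\,r_k\geq h_j(t)}h_j(t)r_k^{p\delta-1}\leq C\delta\sum_j3^{-j^2p\delta}\leq C\sqrt\delta.
\]
Now $\Delta_\delta(x)\leq\sum_kc_{\delta,k}\alpha(x,r_k)$, and $c_{\delta,k}\to0$ for each fixed $k$. Hence \eqref{e:exalpha} gives $\Delta_\delta\to0$ a.e.

It remains to compute the mass. Spheres in $\X$ are null. Indeed, let $\dd(x,y)=r>|t-s|$. Then $h_j(t)+h_j(s)=r$ for some $j$. Here $h_j(s)>0$, since otherwise $r=h_j(t)\leq|t-s|$. This leaves only countably many values of $s$. So $V(r)\coloneqq\m(B(x,r))$ is continuous, with $V(1)=1$, and
\[
\kappa_\delta(x)=\delta\int_0^1r^{p\delta}\D\log V(r)=p\delta^2\int_0^1r^{p\delta-1}\log\frac1{V(r)}\D r.
\]
By \eqref{e:exvol}, $\log V(r)/\log r\to1$ as $r\searrow0$. Since $\int_0^1r^{p\delta-1}\log(1/r)\D r=(p\delta)^{-2}$, we get $\kappa_\delta(x)\to1/p$. Theorem~\ref{t:2} completes the proof.
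\end{proof}

\section{Corollaries}\label{s:cor}

\subsection{Rectifiable sources}
Strongly rectifiable spaces are rectifiable. The following statement therefore contains \cite[Theorem 1.2]{O23}.

\begin{cor}\label{c:rect}
For a PI space $\X$, the following are equivalent.
\begin{itemize}
\item[\rm a)] The space $\X$ is rectifiable.
\item[\rm b)] For all maps, $\ks[f](x,r)$ converges a.e. as $r\searrow0$.
\item[\rm c)] For every family of $p$-mollifiers, every open $\Omega\Subset\X$, and all maps, both $\Delta_\delta$ and $\I_\delta[f]-\kappa_\delta\mathsf a[f]$ tend to zero a.e. on $\Omega$, and the latter also tends to zero in $\Leb^1(\Omega)$.
\end{itemize}
If these conditions hold and $(\rho_\delta)$ is strongly $p$-admissible, then $\I_\delta[f]\to\Theta_M\,\mathsf e[f]$ a.e. on $\Omega$ and in $\Leb^1(\Omega)$ for all maps.
\end{cor}

\begin{proof}
By Theorem~\ref{t:1}~i) and Lemma~\ref{l:sob}~i), a) implies b). Under a), Lemma~\ref{l:rect}~d) and (M2) give $\Delta_\delta\to0$ a.e., so c) follows from Proposition~\ref{p:suff}. Conversely, apply b) or c) with the Korevaar--Schoen kernels, using Theorem~\ref{t:2}~iii) in the case of b). We get $\alpha(x,r)\to0$ a.e., and Lemma~\ref{l:rect} gives a).

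For the last assertion, integrate \eqref{e:sandwich} against $\dd(x,\cdot)^p$ and use \eqref{e:dens}. The dimension in \eqref{e:dens} is $n(x)$, because the charts are piecewise biLipschitz by the proof of Lemma~\ref{l:rect}. For a.e. $x$ and every $h>1$ we find
\[
(1-o(1))\sum_k\Pi_k(\delta,x,r,h)\leq\frac{n+p}n\int_{B(x,r)}\dd(x,y)^p\rho_\delta(x,y)\D\m(y)\leq(h^{n+p}+o(1))\sum_k\Pi_k(\delta,x,r,h),
\]
where $o(1)\to0$ as $r\searrow0$, uniformly in $\delta$. Let $\delta\searrow0$, then $r\searrow0$, and then $h\searrow1$ along a sequence. By (M2) and \eqref{e:Theta}, $\kappa_\delta\to\frac n{n+p}\Theta_M$ a.e. Now apply Theorem~\ref{t:2}.
\end{proof}

By Theorem~\ref{t:3}, condition b) no longer implies rectifiability if a.e. convergence is replaced by $\Leb^1$ convergence, or if the Korevaar--Schoen kernels are replaced by the fractional ones.

\subsection{Carnot groups}
For real-valued functions, exact limits on sub-Riemannian spaces are obtained in \cite{HP}. For metric targets, B.~Kirchheim and V.~Magnani \cite{KM} showed that metric differentiability fails on the Heisenberg group. The next statement shows that no choice of $p$-mollifiers averages this failure out.

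\begin{cor}\label{c:carnot}
Let $\X$ be a non-abelian Carnot group with a Carnot--Carath\'eodory distance and a Haar measure, and let $\Omega\subseteq\X$ be open. Let $(\rho_\delta)$ be a family of $p$-mollifiers whose masses $\kappa_\delta$ do not tend to zero locally in measure on $\Omega$. Then there is a Lipschitz map $f$ into a metric space, constant outside a compact subset of $\Omega$, such that $\int_\Omega\I_\delta[f]\D\m$ has no limit as $\delta\searrow0$.
\end{cor}

\begin{proof}
The group is a PI space \cite{HKST}. By Pansu's differentiation theorem \cite{P}, the projection $\varphi$ onto the first layer serves as the chart map everywhere. Left translations and dilations show that $\alpha(x,r)$ and $\ks[\id](x,r)$ depend on neither $x$ nor $r$. The first constant is positive, because $\ell(x,\cdot)$ is continuous and vanishes on the non-trivial fiber of $\varphi$ through $x$. So there is $c>0$ such that the integrals of $(\dd^p-\ell^p)(x,\cdot)$ and $c\,\dd(x,\cdot)^p$ agree over every ball centered at $x$. Integrating over the level sets of $\rho_\delta(x,\cdot)$, we get $\Delta_\delta=c\,\kappa_\delta$.

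Hence $\lims_\delta\int_W\Delta_\delta\D\m>0$ for some test set $W$. Lemma~\ref{l:baire}~ii) gives $\varrho\in\mathcal P_W$ for which $\int_W\I_\delta[\varrho]\D\m$ diverges. As in the proof of Theorem~\ref{t:2}, the integral over $\Omega\setminus W$ tends to zero.
\end{proof}

\end{document}
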